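\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\ANT}{\mathrm{ANT}}
\newcommand{\NP}{\mathrm{NP}}

\begin{document}
\title{A Short Proof That Nontrivial Coarse Correlated Equilibria\\ Are Hard to Find}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barman and Ligett proved that it is NP-hard to decide whether a succinct multiplayer game has a coarse correlated equilibrium with higher welfare than its worst one. We give a proof of a few lines, directly from satisfiability. It uses no property of coarse correlated equilibria except that they include the pure Nash equilibria. The same construction gives their results on correlated equilibria, the egalitarian objective, Pareto efficiency, potential games, and approximate equilibria. For approximate equilibria it replaces a randomized reduction by a deterministic one.

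A second short reduction, not needed for these results, shows that the problem remains hard in two-action polymatrix games in which maximizing welfare is trivial.
\end{abstract}

\section{Introduction}

Correlated equilibria (CE) and coarse correlated equilibria (CCE) are tractable in many games with a large number of players. Simple learning rules approach them~\cite{HM}, and in most standard succinct representations an exact one can be found in polynomial time~\cite{PR,JLB}. These methods promise some equilibrium, however, and not necessarily a good one.

Papadimitriou and Roughgarden~\cite{PR} showed that finding a CE of maximum welfare is NP-hard in several such representations. Barman and Ligett~\cite{BL} then proved that, in succinct games, even improving on the \emph{worst} CCE is NP-hard. Their reduction starts from a game in which welfare maximization is hard, gives each player an extra action, and redefines the utilities in three cases with a tuned parameter. To analyze it, they condition an arbitrary CCE on the original action profiles, sum the incentive constraints, and extract a good profile by averaging. A further argument identifies the worst CCE. This paper shows that the theorem needs none of these steps.

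\paragraph{Results}
We reprove the main theorem of~\cite{BL}, with the added restriction that the players have two actions each and identical interests (Theorem~\ref{thm:nt}). All players are rewarded when their actions satisfy a given formula and two designated players both consent. If neither consents, no one player can bring about the reward, so the lowest conceivable welfare is always attained at an equilibrium. If the formula is unsatisfiable, the utilities are constant, so there are no incentive constraints to analyze.

The other hardness theorems of~\cite{BL} follow from the same game (Theorems~\ref{thm:egal} and~\ref{thm:ant}). Barman and Ligett also observe that the hardness persists when welfare maximization can be approximated. Theorem~\ref{thm:poly} gives a stronger form of this observation: it persists in polymatrix games in which an optimal action profile is known in advance. The only outside facts our proofs use are the NP-hardness of 3-SAT and of \textsc{Independent Set}~\cite{Karp}. We do not revisit the algorithmic results of~\cite{BL}.

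\paragraph{Related Work}
The closest work is~\cite{BL}. Its reduction, which Anagnostides and Sandholm~\cite{AS} also describe and discuss, is the only earlier proof of the theorem that we know of. We keep two of its ideas: plant a bad pure equilibrium, and align the players' interests so that an optimal profile is an equilibrium. Section~\ref{sec:poly} also borrows its use of an action that guarantees each player a fixed payoff.

The remaining ingredients are familiar from work on Nash equilibria. Reductions in which a default equilibrium always exists, and others appear exactly on yes-instances, go back to Gilboa and Zemel~\cite{GZ} (from cliques) and to Conitzer and Sandholm~\cite{CS} (from satisfiability). Gottlob, Greco, and Scarcello~\cite[Theorem~3.2]{GGS} use one player per variable and two extra players to show that deciding the existence of a pure equilibrium is hard. Schoenebeck and Vadhan~\cite{SV} study equilibria with guaranteed payoffs in games given by circuits, and a common reward for satisfying a circuit appears, for example, in~\cite{AGL}. Our two consenting players are in a classical coordination failure, as in the stag hunt. What we add is the observation that these devices suffice for the theorem of~\cite{BL}.

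\section{Notation}

We use the model of~\cite{BL}. There are $n$ players, and player $p$ has a set $A_p$ of $m$ actions. Action profiles form the set $A=\prod_p A_p$, utilities are functions $u_p:A\to[0,1]$, and the welfare is $w=\sum_p u_p$. For a distribution $x$ on $A$, we write $u_p(x)$ and $w(x)$ for the expectations. A class of games is \emph{succinct} if each game is described by a string of length polynomial in $n$ and $m$, from which any $u_p(a)$ can be computed in polynomial time.

\begin{definition}[Coarse Correlated Equilibrium]
For $\varepsilon\ge0$, a distribution $x$ on $A$ is an $\varepsilon$-CCE if
\[
\E_{a\sim x}\,[u_p(j,a_{-p})-u_p(a)]\le\varepsilon\qquad\text{for all $p$ and all $j\in A_p$.}
\]
\end{definition}

\begin{definition}[Correlated Equilibrium]
For $\varepsilon\ge0$, a distribution $x$ on $A$ is an $\varepsilon$-CE if
\[
\sum_{a:\,a_p=i}x(a)\,[u_p(j,a_{-p})-u_p(a)]\le\varepsilon\qquad\text{for all $p$ and all $i,j\in A_p$.}
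\]
\end{definition}

A CCE or CE is the case $\varepsilon=0$. A \emph{worst} CCE is one of minimum welfare. A profile $a$ is a \emph{pure Nash equilibrium} if $u_p(j,a_{-p})\le u_p(a)$ for all $p$ and $j$. The point mass on such a profile plainly satisfies both definitions for every $\varepsilon\ge0$. A game is a \emph{potential game}~\cite{MS} if there is a function on $A$ that changes, under every unilateral deviation, by exactly the change in the deviator's utility.

\section{Hardness Results}

The problem considered by Barman and Ligett is the following.

\begin{definition}[$\NT$]
Given a succinct game, decide whether it has a CCE whose welfare is strictly greater than that of its worst CCE.
\end{definition}

\begin{theorem}\label{thm:nt}
$\NT$ is $\NP$-hard in succinct multiplayer games, even when each player has two actions and all players have the same utility function.
\end{theorem}

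\begin{proof}
Let $\varphi$ be a 3-CNF formula in $k$ variables, without repeated clauses. Take $n=k+2$ players, each with actions $\{0,1\}$. Call a profile $a$ \emph{winning} if
\[
\varphi(a_1,\dots,a_k)\text{ is true}\qquad\text{and}\qquad a_{k+1}=a_{k+2}=1 .
\]
Every player receives $1$ at a winning profile and $\gamma:=1/3$ at any other profile. The formula has $O(n^3)$ clauses and is a succinct representation of this game.

The all-zero profile is not winning, and no single player can make it winning, because players $k+1$ and $k+2$ would both have to switch. It is therefore a pure Nash equilibrium. Its welfare $\gamma n$ is the least of any profile, so it is a worst CCE.

If $\varphi$ is satisfiable, there is a winning profile. It gives every player the largest possible utility, so it is a pure Nash equilibrium, and its welfare is $n>\gamma n$. If $\varphi$ is unsatisfiable, no profile is winning, and every distribution has welfare $\gamma n$. Hence some CCE is better than the worst one if and only if $\varphi$ is satisfiable.
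\end{proof}

Write $\Gamma_\varphi$ for this game, and $\pi(x)$ for the probability that a distribution $x$ gives to winning profiles. For every player $p$,
\begin{equation}\label{eq:pi}
u_p(x)=w(x)/n=\gamma+(1-\gamma)\,\pi(x).
\end{equation}
So a CCE that beats the worst one has a winning profile in its support. Computing such a CCE, as a list of profiles and probabilities, therefore finds a satisfying assignment.

\medskip\noindent
{\bf Remark:} The proof works for every $\gamma\in[0,1)$. With $\gamma=2^{-n}$, it shows that it is NP-hard to tell whether the ratio between the best and the worst CCE welfare is $1$ or $2^n$.

\medskip\noindent
{\bf Remark:} Both equilibria in the proof are pure, so the proof holds word for word with CE in place of CCE. Also, $\Gamma_\varphi$ is a potential game, with the common utility as its potential. Thus every result in this section holds for potential games.

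\medskip
The egalitarian objective requires no new construction.

\begin{theorem}\label{thm:egal}
Given a succinct game, it is $\NP$-hard to decide whether some CCE $x$ satisfies $\min_p u_p(x)>\min_p u_p(x')$, where $x'$ is a CCE that minimizes $\min_p u_p(x')$.
\end{theorem}

\begin{proof}
In $\Gamma_\varphi$ we have $\min_p u_p(x)=w(x)/n$ for every $x$, so this is the question of Theorem~\ref{thm:nt}.
\end{proof}

\noindent
{\bf Remark:} Computing a Pareto-efficient CCE is NP-hard as well. If $\varphi$ is satisfiable, then by~\eqref{eq:pi} every player strictly prefers a winning pure equilibrium to any $x$ with $\pi(x)<1$. So any one profile in the support of a Pareto-efficient CCE is winning if and only if $\varphi$ is satisfiable.

\subsection{Approximate Coarse Correlated Equilibrium}

Barman and Ligett show that the next problem is NP-hard under randomized reductions.

\begin{definition}[$\ANT$]
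Given a succinct game with worst CCE $x'$, decide whether it has a $\frac1{2n^3}$-CCE $x$ with $w(x)\ge(1+\frac1n)\,w(x')$.
\end{definition}

Our reduction is deterministic, and the accuracy of the equilibrium plays no role in it.

\begin{theorem}\label{thm:ant}
$\ANT$ is $\NP$-hard under deterministic many-one reductions. This remains true if $\frac1{2n^3}$ is replaced by any $\varepsilon(n)\ge0$ and $\frac1n$ by any $\delta(n)\in(0,1]$.
\end{theorem}

\begin{proof}
In $\Gamma_\varphi$ we have $w(x')=n/3$. If $\varphi$ is satisfiable, a winning profile is an exact equilibrium with welfare $n>(1+\delta)n/3$. Otherwise every distribution has welfare $n/3<(1+\delta)n/3$.
\end{proof}

The same proof applies to $\varepsilon$-CE. It also rules out algorithms that return only an efficient sampler for $x$. By~\eqref{eq:pi}, the bound $w(x)\ge(1+\delta)n/3$ means that $\pi(x)\ge\delta/2$, so $\lceil2/\delta\rceil$ independent samples contain a winning profile with probability at least $1-1/e$. For $\delta\ge1/\mathrm{poly}(n)$, such an algorithm would imply $\NP=\mathrm{RP}$.

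\section{Hardness When Welfare Maximization Is Trivial}\label{sec:poly}

In $\Gamma_\varphi$, finding a good action profile is already hard, and the utilities are given by an arbitrary formula. This section shows that the hardness of $\NT$ depends on neither feature.

A game is \emph{polymatrix} if each $u_p$ is a sum of explicitly tabulated terms, each depending on $a_p$ and on the action of at most one other player. In these games expected utilities under product distributions are easy to evaluate, and a CE can be computed in polynomial time~\cite{PR,JLB}.

\begin{theorem}\label{thm:poly}
$\NT$ is $\NP$-hard in polymatrix potential games with actions $\{0,1\}$ in which the all-ones profile maximizes welfare. In fact, it is $\NP$-hard to distinguish such games with a unique CCE from those in which some pure Nash equilibrium has at least $2^n$ times the welfare of the worst CCE.
\end{theorem}

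\begin{proof}
Let $H$ be a graph on the vertex set $[n]$, with $n\ge3$, and let $2\le k\le n$. It is NP-hard to decide whether $H$ has an independent set of size $k$. The players are the vertices, and we identify a profile with the set $S$ of players who play $1$. Let $d_p(S)$ be the number of neighbors of $p$ in $S$, and $e(S)$ the number of edges inside $S$. We first consider the unnormalized payoffs
\[
g_p(S)=\begin{cases}|S|-k+\frac12-n^2d_p(S)&\text{if }p\in S,\\[2pt] 0&\text{if }p\notin S.\end{cases}
\]
The empty set is a pure Nash equilibrium, since joining it alone pays $\frac32-k<0$.

Suppose $H$ has an independent set of size $k$, and let $S^*$ be a maximum independent set. Its members receive at least $\frac12$ and would receive $0$ by leaving. Every other player has a neighbor in $S^*$ and would receive less than $n-n^2<0$ by joining. So $S^*$ is a pure Nash equilibrium.

Suppose instead that $H$ has no such set. Every nonempty $S$ then has $e(S)\ge1$ or $|S|\le k-1$, and in either case
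\[
\sum_p g_p(S)=|S|\left(|S|-k+\tfrac12\right)-2n^2e(S)<0 .
\]
In a CCE, each player's expected payoff is at least the payoff $0$ of staying out. Hence the only CCE is the point mass on $\emptyset$.

Now let $\eta=2^{-n}$ and define the actual utilities by
\[
u_p(S)=\frac1n\left(|S\setminus\{p\}|+\eta\left(1+\frac{g_p(S)}{n^3}\right)\right).
\]
These lie in $[0,1]$ because $|g_p|\le n^3$. Each $u_p$ is a positive multiple of $g_p$ plus a term that $p$ cannot affect, so the equilibria are unchanged. Summing over the players gives
\[
w(S)=\left(1-\tfrac1n\right)|S|+r(S),\qquad\text{where }0\le r(S)\le2\eta<1-\tfrac1n .
\]
Larger sets therefore have strictly larger welfare. In particular, $[n]$ maximizes welfare, and $\emptyset$ is a worst CCE, with $w(\emptyset)=\eta$. When $H$ has an independent set of size $k$, we have $w(S^*)\ge2(1-\frac1n)\ge1=2^n\,w(\emptyset)$.

It remains to check the class of the game. If $(h_{pq})$ is the adjacency matrix of $H$, then
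\[
g_p(a)=a_p\Bigl(\tfrac32-k+\sum_{q\ne p}(1-n^2h_{pq})\,a_q\Bigr)\qquad\text{and}\qquad|S\setminus\{p\}|=\sum_{q\ne p}a_q ,
\]
so the game is polymatrix, with table entries of $O(n)$ bits. Finally, the function
\[
\Phi(S)=\tbinom{|S|}{2}+\left(\tfrac32-k\right)|S|-n^2e(S)
\]
satisfies $\Phi(S)-\Phi(S\setminus\{p\})=g_p(S)-g_p(S\setminus\{p\})$ for all $p\in S$. Hence $\eta\Phi/n^4$ is a potential.
\end{proof}

\end{document}
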